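\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{How to count the three-dimensional Hilbert curves by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a continuous curve a three-dimensional Hilbert curve if it fills the eight octants of a cube one after another, each with a half-size copy of itself. Haverkort showed that there are 10,694,807 such curves up to symmetry and reversal. His proof combines a geometric case analysis, a naming system that eliminates duplicates, and exhaustive computer searches.

We give a short, self-contained proof that needs no computer. Folding the cube onto one octant turns the points where a curve changes octants into a walk of eight steps. The possible endpoints of the curve then come from the periodic points of the tent map, and the walks can be counted directly. All of the arithmetic is displayed.
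\end{abstract}

\section{Introduction}

Peano~\cite{Peano} discovered that an interval can be mapped continuously onto a square. Hilbert~\cite{Hilbert} then gave the best-known construction, in which the four quadrants are filled in turn by half-size copies of the whole curve. In the square this can be done in essentially one way. In the cube there are many ways.

Alber and Niedermeier~\cite{Alber} counted the curves that use no reversed copies and in which consecutive subcubes share a facet. Haverkort~\cite{inventory,howmany} removed both restrictions and obtained the following result.

\begin{theorem}[Haverkort]\label{thm:main}
Up to symmetries of the cube and reversal, there are exactly $10{,}694{,}807$ three-dimensional Hilbert curves. They form six families, whose endpoints and sizes are given in Table~\ref{tab:results}.
\end{theorem}

The proof in~\cite{howmany} locates the endpoints, or \emph{gates}, by a separate geometric argument for each of six combinations of vertices, edges and facets. Four of the families are then enumerated by exhaustive search, within a naming system that covers 472 orders of the octants. For gates inside facets it invokes a classification by Bos and Haverkort~\cite{Bos}, which replaces a longer argument in~\cite{inventory}. Malykhin and Shchepin~\cite{MS} generate gates and curves in wider classes, also by computer. We know of no earlier proof of Theorem~\ref{thm:main} without a computer.

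\paragraph{Contents of this article}
We prove Theorem~\ref{thm:main} from the definition. Section~\ref{sec:def} folds the cube and reduces curves to finite walks. Section~\ref{sec:gates} uses the fold to restrict all combinations of gates at once. Section~\ref{sec:inventory} counts the walks, and Section~\ref{sec:evaluation} compares the outcome with Haverkort's. The appendix holds the arithmetic for one family.

The strategy of choosing first the gates, then the crossing points, and finally the copy in each octant comes from~\cite{Alber,inventory,howmany}. The division into families, most of the terminology, the no-turns condition, and the parity arguments that we apply to nearest vertices are taken or adapted from~\cite{howmany}. The tent map, the contraction argument~\cite{Hutchinson} and summation over subsets of visited sites~\cite{HeldKarp} are standard tools. Our contribution is to use the fold to classify the gates and to replace the searches by direct counts.

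\section{Defining and folding Hilbert curves}\label{sec:def}

\subsection{Defining curves by rules}

Let $C=[0,1]^3$, and let $G$ be its group of 48 symmetries. We write $p[j]$ for the $j$-th coordinate of $p$. Vertices of $C$ are added modulo 2, and the \emph{weight} $|s|$ of a vertex is its number of ones. We name them
\[
o=000,\quad x=100,\quad y=010,\quad z=001,\quad X=011,\quad Y=101,\quad Z=110,\quad O=111.
\]
We also write $e_1,e_2,e_3$ for $x,y,z$ and $\bar e_1,\bar e_2,\bar e_3$ for $X,Y,Z$. Each octant is named after the vertex it contains.

A \emph{Hilbert curve} is a continuous map $\tau:[0,1]\to C$ such that
\begin{equation}\label{eq:rule}
\tau\big((t-1+u)/8\big)=\phi_t\big(\tau(\chi_t(u))\big)\qquad(t=1,\dots,8,\quad 0\le u\le1).
\end{equation}
Here $s_1,\dots,s_8$ is an ordering of the octants, $\phi_t$ is a similarity from $C$ onto octant $s_t$, and $\chi_t$ is the identity or the reversal $u\mapsto1-u$. This is the class of curves studied in~\cite{howmany}. We call $(\phi_t,\chi_t)_{t=1}^8$ a \emph{rule} for $\tau$.

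The image of $\tau$ is compact and meets every subcube at every level, so $\tau$ is onto. The \emph{gates} of $\tau$ are $a=\tau(0)$ and $b=\tau(1)$. The curve is \emph{symmetric} if $\tau(1-u)=\sigma(\tau(u))$ for some $\sigma\in G$ and all $u$.

\subsection{Gate sequences}

Define the \emph{fold} $f:C\to C$ by $f(p)[j]=2\min(p[j],1-p[j])$. It maps each octant onto $C$ by a similarity, and it sends the three centre planes to the facets where a coordinate is 1.

A \emph{move} is a vertex $m\ne o$. It \emph{uses} axis $j$ if $m[j]=1$. It is \emph{straight} if $|m|=1$ and \emph{diagonal} if $|m|=2$. A point $p$ \emph{allows} $m$ if $p[j]=1$ for every axis $j$ used by $m$. Thus the preimages of $p$ in two octants $s,s'$ coincide exactly when $p$ allows $s+s'$.

Given $a$ and $b$, two points are \emph{partners} if they form the image of $\{a,b\}$ under a symmetry. A \emph{gate sequence} from $a$ to $b$ consists of an ordering $s_1,\dots,s_8$ of the octants and points $p_0,\dots,p_8\in C$ such that:
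\begin{itemize}
\item[(G1)] $p_{t-1}$ and $p_t$ are partners, for $1\le t\le8$;
\item[(G2)] $p_t$ allows the move $m_t=s_t+s_{t+1}$, for $1\le t\le7$;
\item[(G3)] $a$ lies in $s_1$, $b$ lies in $s_8$, $p_0=f(a)$ and $p_8=f(b)$.
\end{itemize}
A Hilbert curve has the gate sequence given by $p_t=f(\tau(t/8))$, because $f\circ\phi_t\in G$. A symmetry acts on a gate sequence by moving the octants and permuting the coordinates of the $p_t$. This action is free, since only the identity fixes all octants. A gate sequence is \emph{symmetric} if its reverse is its image under a symmetry.

\begin{lemma}\label{lem:rules}
Let $a\ne b$, and let $k$ symmetries map the set $\{a,b\}$ to itself. Every gate sequence from $a$ to $b$ arises from exactly $k^8$ rules, each defining one Hilbert curve. An asymmetric curve has one rule. A symmetric curve has $2^8$ rules, exactly one of them without reversals.
\end{lemma}
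\begin{proof}
For each $t$ there are $k$ choices for $\gamma_t=f\circ\phi_t$, the symmetry that takes $\{a,b\}$ to $\{p_{t-1},p_t\}$. This choice determines $\phi_t$ and $\chi_t$. By (G2) and (G3), the right-hand side of~\eqref{eq:rule} then transforms continuous paths from $a$ to $b$ into such paths. It halves the uniform distance between paths, so it has a unique fixed point, and no other bounded map satisfies~\eqref{eq:rule}.

Since $\tau$ is onto, $\tau$ and $\chi_t$ determine $\phi_t$. Both values of $\chi_t$ are possible if and only if $\tau$ is symmetric.
\end{proof}

\subsection{Restrictions on the moves}

By (G2), each of $p_1,\dots,p_7$ has a coordinate equal to 1. Every axis is used by some move. If no facet of $C$ contains both gates, then (G1) and (G2) give the \emph{no-turns condition}: consecutive moves have no axis in common.

\begin{lemma}\label{lem:moves}
\textup{(a)} We have $m_1+m_3+m_5+m_7=o$ and $m_2+m_4+m_6=s_1+s_8$.

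\textup{(b)} Under the no-turns condition, $(m_1,m_3,m_5,m_7)$ is not $(e_j,e_i,e_i,e_j)$ with $i\ne j$.
\end{lemma}
\begin{proof}
Part (a) holds because the eight vertices sum to $o$. In (b), we would have $m_2=m_6=e_h$, where $h$ is the third axis. The move $m_4$ would be $e_j$, $e_h$ or $e_j+e_h$. These give $s_7=s_1$, $s_7=s_3$ and $s_6=s_1$, respectively.
\end{proof}

\section{Necessary conditions on the gates}\label{sec:gates}

The \emph{type} of a point $p$ is the multiset of the three numbers $\min(p[j],1-p[j])$. Two points lie in the same $G$-orbit exactly when they have the same type. Folding replaces each entry $\delta$ of the type by $\min(2\delta,1-2\delta)$, an operation that we call \emph{doubling}. If $p$ has no coordinate $\frac12$, let $v(p)$ be its nearest vertex.

\begin{lemma}\label{lem:types}
After reversing the curve if necessary, one of the following holds:
\begin{itemize}
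\item[(i)] $a$ is a vertex, and $b$ is a vertex, an edge midpoint or a facet centre;
\item[(ii)] $a$ and $b$ have the same type, which is $\{0,0,\frac13\}$, $\{0,\frac13,\frac13\}$ or $\{0,\frac15,\frac25\}$.
\end{itemize}
\end{lemma}
\begin{proof}
The types of $p_0,\dots,p_8$ alternate between those of the two gates. So $f(a)$ and $f(b)$ have the same type, and we may assume it is the type of $a$. The partners $p_1,p_2$ lie on the boundary of $C$, so the types of both gates contain 0. Doubling preserves the type of $a$. Hence it either fixes the other two entries, which then lie in $\{0,\frac13\}$, or exchanges two distinct entries, which then are $\frac15$ and $\frac25$. If $a$ is a vertex, the entries for $b$ are 0 or $\frac12$, and (i) holds.

Otherwise $a$ has a type listed in (ii). Suppose that $b$ has a different type. Then every ordered pair $(p_t,p_{t\pm1})$ with $t$ even is an image of $(a,b)$. Now $p_2$ has a coordinate 1 and $p_0$ has none, so a nontrivial symmetry fixes $p_1$. The type of $b$ therefore has a repeated entry or an entry $\frac12$. It also contains 0 and doubles to the type of $a$. This leaves three cases.
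\begin{itemize}
\item \emph{$b$ has type $\{0,\frac12,\frac16\}$ or $\{0,\frac12,\frac13\}$.} Each gate, and each $p_t$, has exactly one axis on which its coordinate is not a multiple of $\frac12$. The symmetries fixing $b$ permute no axes, so this axis is the same for $p_0,p_2,\dots,p_8$. By (G3) it is the same for $a$ and $b$, and hence for all $p_t$. No move can use it, a contradiction.
\item \emph{$b$ has type $\{0,0,\frac16\}$.} The eight steps of the walk $v(p_0),\dots,v(p_8)$ have equal weight, so $|v(p_0)|$ and $|v(p_8)|$ have equal parity. But $p_0$ and $p_8$ are permutations of $(0,0,\frac23)$ and $(0,0,\frac13)$, a contradiction.
\item \emph{$b$ has type $\{0,\frac16,\frac16\}$.} Here $p_0$ and $p_8$ are permutations of $(0,\frac23,\frac23)$ and $(0,\frac13,\frac13)$. The distance from $p_0$ to the facet containing $p_1$ is 1 or $\frac13$. The distance from $p_8$ to the facet containing $p_7$ is 1 or $\frac23$. These distances agree, so the gates lie on opposite facets. Then only one axis is ever used, a contradiction.\qedhere
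\end{itemize}
\end{proof}

In case (ii) we attach a second vertex to each point:
\[
w(p)=15p\bmod 2.
\]
Both $v$ and $w$ commute with $G$, and both keep every coordinate that equals 1. By (G3),
\begin{equation}\label{eq:vw}
v(a)=s_1,\qquad v(b)=s_8,\qquad w(p_0)=w(p_8)=o.
\end{equation}
Put $\Delta=w(a)+w(b)$. Each step of the walk $w(p_0),\dots,w(p_8)$ is a permutation of $\Delta$. Since $w(p_1)$ and $w(p_2)$ differ from $o$, we have
\begin{equation}\label{eq:delta}
\Delta\notin\{o,O\}.
\end{equation}

\section{Inventory of the curves}\label{sec:inventory}

\paragraph{Results}
We show that, up to symmetry and reversal, the gates are as in one row of Table~\ref{tab:results}. In each row, $n$ denotes the number of $G$-orbits of gate sequences whose ordered pair of gates is an image of the listed pair. In the last four rows no symmetry exchanges the gates. There Lemma~\ref{lem:rules} gives $nk^8$ curves up to symmetry and reversal, so it suffices to find $n$.

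\begin{table}[ht]
\centering
\caption{The six families.}\label{tab:results}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|lccrrr|}\hline
family & $a$ & $b$ & $k$ & $n$ & curves\\\hline
vertex-gated, edge-crossing & $(0,0,0)$ & $(1,0,0)$ & 4 & 48 & 1,552,544\\
vertex-gated, facet-crossing & $(0,0,0)$ & $(1,1,0)$ & 4 & 280 & 9,138,464\\
vertex-edge-gated & $(0,0,0)$ & $(1,\frac12,0)$ & 1 & 2758 & 2,758\\
vertex-facet-gated & $(0,0,0)$ & $(1,\frac12,\frac12)$ & 2 & 4 & 1,024\\
edge-gated & $(\frac13,0,0)$ & $(0,\frac23,1)$ & 1 & 16 & 16\\
facet-gated & $(0,\frac13,\frac13)$ & $(\frac23,\frac13,0)$ & 1 & 1 & 1\\\hline
total &&&&& 10,694,807\\\hline
\end{tabular}
\end{table}

\paragraph{Terminology and notation}
A set of octants is written as a word, and a facet is identified with its set of four octants. The \emph{axis} of a point inside an edge is the direction of that edge. The axis of a point inside a facet is the normal direction.

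\subsection{Vertex-gated curves}

Here $p_0,\dots,p_8$ is a walk on vertices from $o$ to $o$, with steps of weight $\ell=|s_1+s_8|$. We have $\ell\in\{1,2\}$, since $\ell=3$ gives $p_2=o$. A point $p_t$ of weight 2 unfolds to the centre of a facet $F_t$, and (G2) then says that $s_t,s_{t+1}\in F_t$. This applies to $p_2,p_4,p_6$.

We count outwards from the middle. Apply a symmetry so that $s_4=o$ and $F_4=oxyZ$. The only freedom left is the mirror that exchanges axes 1 and 2. If $N(s_5)$ counts these normalised sequences for a given $s_5\in\{x,y,Z\}$, then
\[
n=N(x)+\tfrac12N(Z).
\]
A \emph{half} on a triple $S$ of octants is a valid choice of $s_1,s_2,s_3,p_1,p_2,p_3$ with $S=\{s_1,s_2,s_3\}$. Its \emph{tip} is $s_1$. Let $S'=\{s_6,s_7,s_8\}$. Reversing the rest of the sequence and adding $s_5$ to its octants gives a half on $S^*=s_5+S'$. The two halves are independent, except for the requirement $|s_1+s_8|=\ell$.

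A symmetry that reverses the sequence exchanges $o$ and $s_5$, preserves $F_4$, and fixes no octant. It must therefore be $s\mapsto s+s_5$. So the symmetric sequences correspond to the halves with $S=S^*$ and $|s_5|=\ell$. Let $n_{\rm sym}$ be their number of $G$-orbits.

\subsubsection{Edge-crossing curves: $\ell=1$}

Since $|p_1|=1$, the octants $s_1,s_2$ are adjacent and $S\subset F_2$. Thus $S$ is a path $q_1q_2q_3$ in the edge graph of the cube, and it determines $F_2$. The choice $p_3=O$ imposes no further condition and gives four halves, with tips $q_1,q_2,q_2,q_3$. The alternative is $|p_3|=1$, which means $F_2\cap F_4=\{s_3,s_4\}$. This is possible exactly when $S\cup\{s_4\}$ is a facet. It gives two more halves, whose tips are the octants of $S$ outside $F_4$.

The same holds for $S'$ and $s_5$. Below are all ways to split the six remaining octants into two paths, with the multiplicities of $s_1$ and $s_8$ written as exponents.
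\begin{center}
\begin{tabular}{|cllcl|}\hline
$s_5$ & $s_1\in S$ & $s_8\in S'$ & adjacent pairs & further copy\\\hline
$x$ & $yX^3z^2$ & $ZO^3Y^2$ & 14 &\\
$x$ & $ZO^2Y$ & $yX^2z$ & 6 &\\
$x$ & $Zy^2X$ & $OY^2z$ & 3 & exchange $S$ and $S'$\\
$x$ & $yZ^2O$ & $Xz^2Y$ & 3 & exchange $S$ and $S'$\\
$Z$ & $xY^3z^2$ & $yX^3O^2$ & 12 & mirror image\\
$Z$ & $yX^2O$ & $xY^2z$ & 4 & mirror image\\\hline
\end{tabular}
\end{center}
Hence $N(x)=N(Z)=32$ and $n=48$. The first two rows give $n_{\rm sym}=6+4=10$.

\subsubsection{Facet-crossing curves: $\ell=2$}

Now $p_1,\dots,p_7$ all have weight 2. The conditions are that consecutive facets $F_t$ differ and that $|s_1|$ and $|s_8|$ have equal parity. The facet $F_3$ is $oyzX$ or $oxzY$. Given $F_3$, we count the sequences $s_3F_2s_2F_1s_1$ with $s_3\in F_3\ne F_2\ne F_1$. A triple $S$ has one of three shapes.
\begin{itemize}
\item \emph{A triangle of facet diagonals.} Each pair lies in exactly one facet, and there are two halves for every $F_3$. All tips have the same parity.
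\item \emph{An edge $q_1q_2$ and the antipode $q_3$ of $q_1$.} Here $s_2=q_2$. If $F_3\cap S$ is $q_1$ or $q_1q_2$, there are respectively two halves or one, with tip $q_3$. If it is $q_3$, there are two halves with tip $q_1$. If it is $q_2q_3$, there are none.
\item \emph{A path $q_1q_2q_3$ in a facet $A$.} Let $B$ and $B'$ be the other facets through $q_1q_2$ and $q_2q_3$. The candidates are
\[
q_1Bq_2Aq_3,\quad q_1Bq_2B'q_3,\quad q_1Aq_2B'q_3,\quad q_1Aq_3B'q_2,\quad q_2Bq_1Aq_3
\]
and their five mirror images. For $|F_3\cap S|=3,2,1,0$, there are respectively $6,2,3,0$ halves with tip in $\{q_1,q_3\}$, and $0,1,1,0$ halves with tip $q_2$.
\end{itemize}
Table~\ref{tab:facet} adds these numbers over the two choices of $F_3$. It records $(\alpha,\beta)$, the numbers of halves with tips of even and odd weight. For example, the path $yXz$ gets $(0,6)$ from $oyzX$ and $(1,3)$ from $oxzY$. A split contributes $\alpha\beta^*+\beta\alpha^*$ if $s_5=x$, and $\alpha\alpha^*+\beta\beta^*$ if $s_5=Z$.

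\begin{table}[ht]
\centering\small
\caption{All 20 triples $S$ for $s_5=x$ (left) and $s_5=Z$ (right). The factors account for exchanging $S$ and $S^*$ and, on the right, for mirror images. A blank means $S^*=S$.}\label{tab:facet}
\begin{tabular}[t]{|lclcr|}\hline
$S$ & $\alpha,\beta$ & $S^*$ & $\alpha^*,\beta^*$ & count\\\hline
$yzX$ & 1,9 &&& 18\\
$yzO$ & 0,4 &&& 0\\
$yXY$ & 1,2 &&& 4\\
$yYO$ & 2,2 &&& 8\\
$zXZ$ & 3,0 &&& 0\\
$zZO$ & 4,0 &&& 0\\
$XYZ$ & 4,0 &&& 0\\
$YZO$ & 3,1 &&& 6\\
$yzZ$ & 2,0 & $zXO$ & 2,5 & $2\cdot10$\\
$yYZ$ & 2,2 & $XYO$ & 6,2 & $2\cdot16$\\
$yXZ$ & 2,1 & $zXY$ & 4,2 & $2\cdot8$\\
$yZO$ & 1,3 & $zYO$ & 2,5 & $2\cdot11$\\
$yzY$ & 0,1 & $yXO$ & 1,2 & $2\cdot1$\\
$zYZ$ & 3,0 & $XZO$ & 3,1 & $2\cdot3$\\\hline
$N(x)$ &&&& 134\\\hline
\end{tabular}\qquad
\begin{tabular}[t]{|lclcr|}\hline
$S$ & $\alpha,\beta$ & $S^*$ & $\alpha^*,\beta^*$ & count\\\hline
$yzY$ & 0,1 &&& $2\cdot1$\\
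$yzX$ & 1,9 &&& $2\cdot82$\\
$yYO$ & 2,2 &&& $2\cdot8$\\
$yXO$ & 1,2 &&& $2\cdot5$\\
$xyz$ & 0,4 & $zXY$ & 4,2 & $2\cdot8$\\
$xyO$ & 0,4 & $XYO$ & 6,2 & $2\cdot8$\\
$xyX$ & 2,1 & $zXO$ & 2,5 & $4\cdot9$\\
$yzO$ & 0,4 & $yXY$ & 1,2 & $4\cdot8$\\\hline
$N(Z)$ &&&& 292\\\hline
\end{tabular}
\end{table}

Hence $n=134+146=280$. The first four rows on the right give $n_{\rm sym}=1+10+4+3=18$.

\subsubsection{Counting the curves}

In both families $k=4$, so there are $4^8n$ orbits of rules. A symmetric curve has a symmetric gate sequence. Fix such a sequence and let $\sigma$ be the involution that reverses it. Each octant has two choices of $\phi_t$ without reversal. If $(\phi_t)$ is a rule without reversals for $\tau$, then $(\sigma\phi_{9-t}\sigma)$ is one for $u\mapsto\sigma(\tau(1-u))$. By Lemma~\ref{lem:rules}, the symmetric curves thus correspond to the $2^4$ choices with $\phi_t=\sigma\phi_{9-t}\sigma$ for all $t$.

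Each symmetric curve takes up $2^8$ rules. The other rules define distinct asymmetric curves, whose orbits are paired by reversal. The number of curves is therefore
\[
\tfrac12\big(4^8n-2^{12}n_{\rm sym}\big)+2^4n_{\rm sym}=32768\,n-2032\,n_{\rm sym}.
\]
This is $1{,}552{,}544$ for $(n,n_{\rm sym})=(48,10)$, and $9{,}138{,}464$ for $(280,18)$.

\subsection{Vertex-edge-gated curves}\label{sec:ve}

Take $a=o$, so $s_1=p_0=o$. Then $p_1$ is a permutation of $b$, so $b$ has a coordinate 1. Up to permutation, $b$ is $(1,1,\frac12)$ or $(1,\frac12,0)$.

Suppose $b=(1,1,\frac12)$. Each of the four steps of the walk $p_0,p_2,\dots,p_8$ changes at most one coordinate, and $p_8=z$. By Lemma~\ref{lem:moves}(a), each of the first two coordinates equals 1 in one of $p_2,p_4,p_6$. So the walk needs at least $2+2+1$ changes, a contradiction.

Thus $b$ is a permutation of $(1,\frac12,0)$, and $m_1$ is straight. Each orbit contains exactly two sequences with $s_1=o$ and $s_2=x$. We count these.

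\paragraph{Gate sequences}
Group the vertices into the four antipodal \emph{classes} $oO,xX,yY,zZ$, numbered $0,1,2,3$. Vectors are indexed by these classes, and we drop the commas when all entries are single digits.

For odd $t$, the point $p_t$ is an edge midpoint. Let $h$ be its axis and $i,j$ the other axes. Its partners are the vertices that differ from it in exactly one of the coordinates $i,j$. They form the classes $0,h$ if $p_t[i]\ne p_t[j]$, and the classes $i,j$ otherwise. Given the classes $c,c'$ of its neighbours, the number of choices for $p_t$ that allow a move $m$ is therefore the entry $(c,c')$ of the matrix $W_m$, where
\[
W_x=\begin{pmatrix}2&0&1&1\\0&2&1&1\\1&1&2&0\\1&1&0&2\end{pmatrix},\quad
W_y=\begin{pmatrix}2&1&0&1\\1&2&1&0\\0&1&2&1\\1&0&1&2\end{pmatrix},\quad
W_z=\begin{pmatrix}2&1&1&0\\1&2&0&1\\1&0&2&1\\0&1&1&2\end{pmatrix}.
\]
For the other moves, $W_m=E_mE_m^{\mathsf T}$, with column vectors
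\[
E_x=E_X=0011,\qquad E_y=E_Y=0101,\qquad E_z=E_Z=0110,\qquad E_O=0000.
\]
For $t=2,4,6$, at most one vertex in each class allows a given move $m$. The diagonal matrix $D_m$ indicates the classes in which one does. It is the identity for straight $m$, and its diagonal is $1100$, $1010$, $1001$, $1000$ for $m=X,Y,Z,O$.

Finally, $b$ is determined by $s_8$ and its axis $h$, and $p_8=e_h$. It is a permutation of $(1,\frac12,0)$ exactly when entry $h$ of $E_{s_8}$ is 1. Let $L=2011$ be the first column of $W_x$. Then
\begin{equation}\label{eq:ve}
2n=\sum L^{\mathsf T}D_{m_2}W_{m_3}D_{m_4}W_{m_5}D_{m_6}W_{m_7}E_{s_8},
\end{equation}
summed over the orderings $s_3,\dots,s_8$ of $y,z,X,Y,Z,O$.

\paragraph{Counting the curves}
For a pair $P$ of these six octants and another octant $s$, put
\[
\lambda(P,s)=\sum D_{s+r}\big(W_{r+r'}D_{r'+x}L\big),\qquad
\rho(P,s)=\sum D_{s+r}\big(W_{r+r'}E_{r'}\big).
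\]
Each sum has two terms, one for each way to write $P=\{r,r'\}$. Group the terms of~\eqref{eq:ve} by $P=\{s_3,s_4\}$, $s=s_5$, $s'=s_6$ and $P'=\{s_7,s_8\}$. As all matrices are symmetric, we get
\[
2n=\sum_{P,s}\lambda(P,s)^{\mathsf T}\sum_{s'}W_{s+s'}\,\rho(P',s').
\]
The antipodal pairs $P=yY,zZ$ contribute nothing. Exchanging axes 2 and 3 shows that $yZ,yX,ZO,XZ,yO$ contribute the same as $zY,zX,YO,XY,zO$. The appendix displays every term for these five pairs and for the remaining pairs $XO,yz,YZ$. It gives
\[
2n=2(1279+502+604+47+46)+296+84+180=5516,
\]
so $n=2758$.

\subsection{Vertex-facet-gated curves}

Take $a=o$. Again $b$ has a coordinate 1, so it is a permutation of $(1,\frac12,\frac12)$, and the no-turns condition holds. For odd $t$, the point $p_t$ is a facet centre, $m_t$ is the straight move along its axis, and its partners are the vertices with a 0 on that axis.

Let $m_7=e_j$. The only 0 of $p_8=f(b)$ is on the axis of $b$, so that axis is $j$ and $s_8[j]=1$. By Lemma~\ref{lem:moves}(a), some even-numbered move uses axis $j$, and then neither neighbouring move is $e_j$. By both parts of the lemma, this move is $m_2$, and $(m_1,m_3,m_5,m_7)=(e_i,e_i,e_j,e_j)$ with $i\ne j$.

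Normalise $i=1$ and $j=2$. Then $m_4=z$ and $m_2\in\{y,X\}$. The choice $m_2=X$ leaves the octants $y,z,Y,Z$, no two of which differ by $m_5=y$. So $m_2=y$, and the order of the octants is $o,x,Z,y,X,z,Y,O$. The remaining conditions are $p_2\in\{y,X\}$, $p_4=z$ and $p_6\in\{x,Y\}$. Hence $n=4$.

\subsection{Edge-gated curves}

A point of type $\{0,0,\frac13\}$ is determined by its axis $i$ and its vertex $w$, and we denote it by $w_i$. Its nearest vertex is $w+e_i$. It allows the moves that $w$ allows and that avoid axis $i$.

The axes $i$ and $j$ of $a$ and $b$ differ, since otherwise no move could use axis $i$. Let $h$ be the third axis. By~\eqref{eq:vw}, $s_1+s_8=\Delta+e_i+e_j$, so $\Delta\ne e_i+e_j$. Besides~\eqref{eq:delta}, there are three more exclusions.
\begin{itemize}
\item If $\Delta=e_h$, partners have antipodal nearest vertices. Then $v(p_2)=v(p_4)=v(p_6)=v(p_0)$, which has weight 1. This contradicts $m_2+m_4+m_6=s_1+s_8=O$.
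\item If $\Delta=e_i$, then $w(p_7)$ is $e_j$ or lies along the axis of $p_7$. Hence $m_7=e_j=s_1+s_8$, and $s_7=s_1$.
\item The case $\Delta=e_j$ is the reverse of the previous one.
\end{itemize}
After reversal, therefore, $\Delta=\bar e_j$. The group $G$ is simply transitive on triples consisting of a vertex and two distinct axes. So we may fix $a=(\frac13,0,0)$ and $b=(0,\frac23,1)$, and $n$ counts the sequences with these gates. We have $s_1=o$, $s_8=X$, $p_0=o_1$ and $p_8=o_2$, and the no-turns condition holds.

\paragraph{The order of the octants}
No move is $O$, and a move $\bar e_i$ can only have $e_i$ as a neighbour. Since $m_2+m_4+m_6=X$, an odd number of these three moves are diagonal. Suppose $m_t=\bar e_i$ with $t$ even. Then $s_{t-1},\dots,s_{t+2}$ form one coset of $H=\{o,e_i,\bar e_i,O\}$, and the other four octants form the other coset.

If $t=2$, then $m_4\notin H$ avoids axis $i$, so it is straight. The moves $m_5,m_6\in H$ must then be $e_i,\bar e_i$. This makes exactly two even-numbered moves diagonal, which is impossible. The case $t=6$ is symmetric. So $t=4$, the moves $m_2,m_6$ are straight and avoid axis $i$, and $m_1=m_7=e_i$. Finally, $s_1+s_8=X\in H$ gives $i=1$ and $m_2=m_6$. The moves are thus
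\[
x,\ c,\ x,\ X,\ x,\ c,\ x\qquad\text{with }c\in\{y,z\},
\]
and both choices visit all octants.

\paragraph{Gate sequences}
Points $w_i$ and $w'_j$ are partners exactly when $i\ne j$ and $w+w'\in\{\bar e_i,\bar e_j\}$. The lists of partners that we need are
\[
\begin{array}{lll}
o_1: X_2,X_3,Y_2,Z_3 & o_2: X_1,Y_1,Y_3,Z_3 & X_1: o_2,o_3,Y_3,Z_2\\
Y_2: o_1,o_3,X_3,Z_1 & Z_3: o_1,o_2,X_2,Y_1 &\\
Y_3: o_2,X_1,X_2,Z_1 & Z_2: o_3,X_1,X_3,Y_1. &
\end{array}
\]
The move $X$ forces $p_4=X_1$. The moves $x$ then force $p_3,p_5\in\{Y_3,Z_2\}$, $p_1\in\{Y_2,Z_3\}$ and $p_7\in\{Y_3,Z_3\}$. The points $X_3,Z_1$ allow only $y$, and $X_2,Y_1$ allow only $z$. Each of these four is a partner of exactly one of $Y_3,Z_2$. The point $X_1$ allows both moves and is a partner of both.

So the first half has two completions for each $c$. In the second half, $p_7=Z_3$ gives two completions with $c=z$, and $p_7=Y_3$ gives $1+2$ completions for each $c$. Hence $n=2\cdot3+2\cdot5=16$.

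\subsection{Facet-gated curves}

We treat the types $\{0,\frac13,\frac13\}$ and $\{0,\frac15,\frac25\}$ together. Let $d_t$ be the axis of $p_t$, and write $w^t=w(p_t)$. For $1\le t\le7$ we have $m_t=e_{d_t}$ and $w^t[d_t]=1$. All three axes are used, so the gates have different axes. Hence consecutive $d_t$ differ and the no-turns condition holds.

There are seven straight moves, so $|s_1+s_8|$ is odd. Since $|v(p)+w(p)|$ depends only on the type of $p$, equation~\eqref{eq:vw} shows that $|\Delta|$ is odd too. By~\eqref{eq:delta}, $|\Delta|=1$. Thus $w^1=e_{d_1}$, and by (G1) every step of the walk $w^0,\dots,w^8$ is along the axis of one of its two points.

For $t\in\{2,4,6\}$ we have $w^t=e_{d_t}+e_i$ for some $i\ne d_t$. A neighbour of $p_t$ with axis $i$ must have $w=e_i$. A neighbour with the third axis must have $w=O$. Therefore $|w^{t-1}|=|w^{t+1}|$ if and only if $d_{t-1}=d_{t+1}$. As $|w^1|=|w^7|=1$, the sequence $d_1,d_3,d_5,d_7$ changes value an even number of times. By Lemma~\ref{lem:moves} it is constant. The even-numbered moves must then alternate between the other two axes. Up to symmetry, $s_1=o$ and
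\[
(d_1,\dots,d_7)=(1,2,1,3,1,2,1),\qquad (w^1,\dots,w^7)=(x,Z,x,Y,x,Z,x).
\]
The steps from $p_2$ and from $p_4$ to $p_3$ are along the axes of $p_2$ and $p_4$, respectively. So some symmetry fixes $p_3$ and takes $p_2$ to $p_4\ne p_2$. This excludes the type $\{0,\frac15,\frac25\}$, whose points are fixed only by the identity.

A point of type $\{0,\frac13,\frac13\}$ is determined by $w$ and its axis $d$, and its nearest vertex is $w+\bar e_d$. After reversal, $\Delta$ lies along the axis of $b$. As in the previous subsection, such pairs $(a,b)$ form one orbit with trivial stabiliser, and it contains the pair in Table~\ref{tab:results}.

It remains to choose $d_0$ and $d_8$, and necessarily $\{d_0,d_8\}=\{2,3\}$. Since $s_8=z$, both choices give $\Delta=z+Y+Z=y$. So exactly one choice, $d_8=2$, has $\Delta$ along the axis of $b$, and it satisfies (G1)--(G3). Hence $n=1$.

\medskip
All cases of Lemma~\ref{lem:types} are now covered. Adding the last column of Table~\ref{tab:results} proves Theorem~\ref{thm:main}.\qed

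\section{Evaluation and outlook}\label{sec:evaluation}

The proof uses none of the search results in~\cite{howmany}, so it confirms them independently, family by family. For vertex gates, Haverkort counts gate sequences up to reversal. His $10+19$ and $18+131$ symmetric and asymmetric sequences correspond to our $48=10+2\cdot19$ and $280=18+2\cdot131$.

Some arithmetic remains, most of it for the number 2758, and it would be interesting to evaluate~\eqref{eq:ve} without a table. The fold, the gate sequences and the constraint that one gate has a type invariant under doubling make sense in every dimension. They may offer a starting point for the four-dimensional count.

\clearpage
\appendix
\section{The terms of the vertex-edge-gated count}

The first table gives $\rho(P,s)$, which is zero for $P=yY,zZ$. In both tables, the column ``inner'' lists the two bracketed vectors in the definition of $\rho$ or $\lambda$, with $r$ the first and then the second letter of $P$.

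\begin{center}\footnotesize
\begin{tabular}{|l|c|cccccc|}\hline
$P$ & inner & $s=y$ & $z$ & $X$ & $Y$ & $Z$ & $O$\\\hline
$yZ$ & 1331, 1313 & & 2300 & 2341 & 2300 & & 2343\\
$zY$ & 1313, 1331 & 2300 & & 2314 & & 2300 & 2334\\
$yX$ & 1133, 1313 & & 2413 & & 2003 & 2143 & 2343\\
$zX$ & 1133, 1331 & 2431 & & & 2134 & 2030 & 2334\\
$XO$ & 0000, 2222 & 2020 & 2002 & & 2222 & 2222 &\\
$YO$ & 0000, 2222 & 2020 & 2002 & 2222 & & 2222 &\\
$ZO$ & 0000, 2222 & 2020 & 2002 & 2222 & 2222 & &\\
$yz$ & 0011, 0011 & & & 0022 & 0011 & 0011 & 0011\\
$YZ$ & 0011, 0011 & 0011 & 0011 & 0011 & & & 0022\\
$XY$ & 0110, 0110 & 0110 & 0220 & & & 0110 & 0220\\
$XZ$ & 0101, 0101 & 0202 & 0101 & & 0101 & & 0202\\
$yO$ & 0000, 0202 & & 0002 & 0202 & 0202 & 0202 &\\
$zO$ & 0000, 0220 & 0020 & & 0220 & 0220 & 0220 &\\\hline
\end{tabular}
\end{center}

In the second table, the three choices of $s'$ appear in the order $y,z,X,Y,Z,O$. The column ``product'' is the scalar product of $\lambda(P,s)$ with the sum of the three vectors.

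\begin{center}\footnotesize
\begin{tabular}{|lc|cc|ccc|rr|}\hline
$P$ & inner & $s$ & $\lambda(P,s)$ & \multicolumn{3}{c|}{$W_{s+s'}\,\rho(P',s')$} & product & sum\\\hline
$yZ$ & 6244 & $z$ & (11,2,0,0) & 8888 & 8888 & 0440 & 216 &\\
 & 5124 & $X$ & (11,2,6,4) & 6226 & 0440 & (11,13,11,13) & 403 &\\
 & & $Y$ & (11,1,0,0) & 6226 & 0440 & (11,11,13,13) & 204 &\\
 & & $O$ & (11,1,6,4) & 0440 & (9,11,7,13) & (9,7,11,13) & 456 & 1279\\\hline
$yX$ & 4220 & $z$ & 8532 & 8888 & 0 & 0220 & 160 &\\
 & 4332 & $Y$ & 8002 & 6226 & 0022 & 0 & 64 &\\
 & & $Z$ & 8250 & 0 & 0022 & (10,12,12,14) & 174 &\\
 & & $O$ & 8352 & 0110 & 0 & 7823 & 104 & 502\\\hline
$ZO$ & 4220 & $y$ & 9270 & 0022 & (8,12,8,12) & 0 & 166 &\\
 & 5353 & $z$ & 9003 & 0011 & 0 & 7328 & 90 &\\
 & & $X$ & 9373 & 7823 & 0 & 0110 & 120 &\\
 & & $Y$ & 9553 & 0 & (8,12,8,12) & 0220 & 228 & 604\\\hline
$XZ$ & 0101 & $y$ & 0101 & 0022 & 0 & 0707 & 16 &\\
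 & 0000 & $z$ & 0101 & 0022 & 2626 & 0 & 14 &\\
 & & $Y$ & 0001 & 0 & 2204 & 1133 & 7 &\\
 & & $O$ & 0101 & 0303 & 0 & 1133 & 10 & 47\\\hline
$yO$ & 0000 & $z$ & 0001 & 1133 & 1313 & 0 & 6 &\\
 & 0101 & $X$ & 0101 & 1133 & 0 & 0303 & 10 &\\
 & & $Y$ & 0101 & 1313 & 0 & 0033 & 9 &\\
 & & $Z$ & 0101 & 0 & 0707 & 0077 & 21 & 46\\\hline
$XO$ & 4022 & $y$ & 8042 & 0022 & 0 & 4655 & 74 &\\
 & 4022 & $z$ & 8024 & 0022 & 4655 & 0 & 74 &\\
 & & $Y$ & 8024 & 0 & 4655 & 0022 & 74 &\\
 & & $Z$ & 8042 & 4655 & 0 & 0022 & 74 & 296\\\hline
$yz$ & 0011 & $X$ & 0022 & 0440 & 0404 & 4444 & 32 &\\
 & 0011 & $Y$ & 0011 & 0440 & 0044 & 4444 & 20 &\\
 & & $Z$ & 0011 & 0404 & 0044 & 4444 & 20 &\\
 & & $O$ & 0011 & 2222 & 2222 & 2222 & 12 & 84\\\hline
$YZ$ & 0022 & $y$ & 0022 & 0022 & 4444 & 0707 & 38 &\\
 & 0022 & $z$ & 0022 & 0022 & 4444 & 0770 & 38 &\\
 & & $X$ & 0022 & 2042 & 2024 & 2222 & 32 &\\
 & & $O$ & 0044 & 0505 & 0550 & 4444 & 72 & 180\\\hline
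\end{tabular}
\end{center}

\end{document}
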